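\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert components of $1$-complemented subspaces]{Hilbert components of $1$-complemented subspaces: an elementary proof of disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Randrianantoanina: if $Y$ is the range of a norm-one projection in a complex strictly monotone space with a $1$-unconditional basis, then distinct Hilbert components of $Y$ have disjoint supports.

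The proof describes the component that meets a given coordinate by one explicit linear condition. It uses no structure theory of hermitian elements.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the isometric theory of sequence spaces is to recognize the ranges of norm-one projections; its history is told in the survey \cite{R01}. The model result concerns $\ell_p$ with $1\le p<\infty$, $p\ne2$, where these ranges are exactly the closed spans of families of disjointly supported vectors (\cite{Ando}, see also \cite[Theorem~2.a.4]{LT}).

For complex scalars, Kalton and Wood \cite{KW} proved that having a $1$-unconditional basis passes to $1$-complemented subspaces. Their argument was later reworked by Flinn \cite{Fl} and by Rosenthal \cite{Ro}. The real analogue fails \cite{BFL}, although there are positive results for special real norms, see e.g.\ \cite{LvG}. Randrianantoanina determined how such a subspace sits inside a strictly monotone complex space (the definitions are in Section~\ref{pre}):

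\begin{theorem}[{\cite[Theorem~3.1]{R97}}]\label{ran}
Let $Y$ be the range of a norm-one projection $P$ in a complex strictly monotone space $X$ with a $1$-unconditional basis $\{e_k\}$. Then distinct Hilbert components of $Y$ are disjointly supported in $X$.
\end{theorem}

In particular, if all the components are one-dimensional, then $Y$ is spanned by disjoint vectors, just as in $\ell_p$.

The only proof that we know, the one in \cite{R97}, is a brief deduction from three earlier results, which carry most of the weight:
\begin{itemize}
\item[(a)] Flinn's lemma that the vectors $Pe_k$ are hermitian in $Y$ \cite[Lemma~4]{Fl};
\item[(b)] the lemma of Kalton and Wood that the span of two non-orthogonal hermitian elements consists of hermitian elements \cite[Lemma~5.2]{KW};
\item[(c)] their decomposition of the set of hermitian elements into Hilbert components \cite{KW}.
\end{itemize}

In this paper we prove Theorem~\ref{ran} directly from the definitions. We neither cite (a)--(c) nor prove them as intermediate steps. The difficulty in the subject is that being hermitian is not a linear condition on a vector. We show that it becomes linear once a coordinate $k$ is fixed. Rescale a norming functional of each $y\in Y$ with $y(k)\neq0$ so that it takes the value $\overline{y(k)}$ at $Pe_k$, and let $L$ be the set of those $u\in Y$ at which the value of this functional depends conjugate-linearly and continuously on $y$. This $L$ is plainly a linear subspace. Two short computations show that every element of $L$ is hermitian, and that every hermitian $u$ with $u(k)\ne0$ belongs to $L$. So no component other than $L$ can have $k$ in its support.

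Several ingredients are borrowed. Lemma~\ref{lumer} is the classical criterion for hermitian operators that goes back to Lumer \cite{Lu} (see also \cite{BD}). The strict inequality in Lemma~\ref{pos} is a pointwise form of the way strict monotonicity is used in \cite{R97}. The device of rotating a vector together with its norming functional, in order to compare their coordinates, is familiar from the work of Schneider and Turner \cite{ST} and of Fleming and Jamison \cite{FJ} on spaces whose unconditional structure is given in advance. To our knowledge the subspace $L$, and the proof based on it, are new.

Section~\ref{pre} contains the definitions and the two lemmas. In Section~\ref{ranges} we prove the theorem and deduce the form of the projection. Section~\ref{nontrivial} is not needed for the proof. There we check that the components are inner product spaces, and obtain the formulation in terms of bands given in the abstract of \cite{R97}.

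\section{Preliminaries}\label{pre}

All spaces are complex, and may have finite or infinite dimension. Throughout, $X$ is a Banach space with a $1$-unconditional basis $\{e_k\}$. Thus multiplying the coordinates of a vector by scalars of modulus at most one does not increase its norm. We write $x=\sum_k x(k)e_k$ and $\supp x=\{k: x(k)\ne0\}$. The support of a subspace is the union of the supports of its elements. We assume that $X$ is \emph{strictly monotone}, that is, $\|x\|<\|x'\|$ whenever $0\le x\le x'$ and $x\neq x'$. Hence
\begin{equation}\label{sm}
\|x-x(k)e_k\|<\|x\|\qquad\text{whenever } x(k)\ne0 .
\end{equation}
We fix a norm-one projection $P$ in $X$ and put $Y=PX$. A functional $f\in Y^*$ is \emph{norming} for $y\in Y$ if $\|f\|=1$ and $f(y)=\|y\|$.

A bounded operator $T$ on $Y$ is \emph{hermitian} if $e^{itT}$ is an isometry for every real $t$. For a projection $Q$ we have $e^{itQ}=I+(e^{it}-1)Q$. So if $Q$ is a hermitian projection and $|1+z|=1$, then $I+zQ$ is an isometry with inverse $I+\bar zQ$.

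An element $u\in Y$ is \emph{hermitian} if $\Span\{u\}$ is the range of a hermitian projection in $Y$, and $h(Y)$ stands for the set of these elements. The \emph{Hilbert components} of $Y$ are the maximal linear subspaces contained in $h(Y)$. Those of dimension at least two are called \emph{nontrivial}.

\begin{lemma}\label{lumer}
Let $T$ be a bounded operator on $Y$. Suppose that each $y$ in a dense subset of $Y$ has a norming functional $y^*$ such that $y^*(Ty)$ is real. Then $T$ is hermitian.
\end{lemma}

\begin{proof}
For such $y$ and real $s$ we have $\|y+isTy\|\ge\re y^*(y+isTy)=\|y\|$. By density, $\|(I+isT)y\|\ge\|y\|$ for all $y\in Y$. Hence
\[
\|e^{itT}y\|=\lim_{n\to\infty}\|(I+itT/n)^ny\|\ge\|y\|
\]
for all real $t$. This applies also to the inverse $e^{-itT}$, so $e^{itT}$ is an isometry.
\end{proof}

Conversely, if $T$ is hermitian and $f$ is norming for $y$, then $\re f(e^{itT}y)$ has a maximum at $t=0$, so $f(Ty)$ is real. Thus our definition agrees with the one by numerical ranges.

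\begin{lemma}\label{pos}
If $f\in Y^*$ is norming for $y\in Y$, then $y(k)f(Pe_k)\ge0$ for every $k$. The inequality is strict when $y(k)\ne0$.
\end{lemma}

\begin{proof}
Put $a=y(k)f(Pe_k)$. For $|\lambda|\le1$ let $x_\lambda=y+(\lambda-1)y(k)e_k$. Then
\[
\|y\|+\re\bigl((\lambda-1)a\bigr)=\re f(Px_\lambda)\le\|x_\lambda\|\le\|y\|.
\]
Choosing $\lambda$ with $\lambda a=|a|$ gives $|a|\le\re a$, so $a\ge0$. If $y(k)\ne0$, then $\lambda=0$ and \eqref{sm} give $a>0$.
\end{proof}

\section{Ranges of contractive projections}\label{ranges}

We prove Theorem~\ref{ran} in the following slightly more precise form.

\begin{theorem}\label{main}
Let $X$ be a complex strictly monotone space with a $1$-unconditional basis $\{e_k\}$, let $P$ be a norm-one projection in $X$, and let $Y=PX$. Then each $k\in\supp Y$ lies in the support of exactly one Hilbert component of $Y$, and this component contains $Pe_k$.
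\end{theorem}

\begin{proof}
Fix $k\in\supp Y$. Put $p=Pe_k$ and $D=\{y\in Y: y(k)\ne0\}$. The set $D$ is the complement of a hyperplane, so it is dense in $Y$. For each $y\in D$ choose a norming functional $y^*\in Y^*$ and set
\[
w(y)=y^*(p)\big/\,\overline{y(k)} .
\]
By Lemma~\ref{pos}, $w(y)>0$. Let $L$ be the set of all $u\in Y$ for which there exists $\varphi\in Y^*$ with
\begin{equation}\label{L}
y^*(u)=w(y)\,\overline{\varphi(y)}\qquad\text{for all } y\in D.
\end{equation}
Clearly $L$ is a linear subspace of $Y$.

\medskip
\noindent\emph{Step 1: $L\subset h(Y)$.}
Let $u\ne0$ and $\varphi$ satisfy \eqref{L}, and define $Ty=\varphi(y)u$. For $y\in D$ the number $y^*(Ty)=w(y)|\varphi(y)|^2$ is real, so $T$ is hermitian by Lemma~\ref{lumer}. Also $T\ne0$, because $|y^*(u)|\ge\|y\|-\|y-u\|>0$ for $y\in D$ close to $u$.

Put $c=\varphi(u)$, so that $T^2=cT$. Then $c$ is real, since $e^{itT}u=e^{itc}u$. Moreover $c\ne0$, since otherwise the isometries $e^{itT}=I+itT$ would be unbounded in $t$. Thus $T/c$ is a hermitian projection onto $\Span\{u\}$.

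\medskip
\noindent\emph{Step 2: $h(Y)\cap D\subset L$.}
Let $Q$ be a hermitian projection onto $\Span\{u\}$, where $u\in D$, and let $y\in D$. If $|1+z|=1$, then $y^*\circ(I+\bar zQ)$ is norming for $(I+zQ)y$. So, by Lemma~\ref{pos},
\[
\bigl(y(k)+z\,(Qy)(k)\bigr)\bigl(y^*(p)+\bar z\,y^*(Qp)\bigr)\ge0 .
\]
After division by $y(k)y^*(p)>0$ this reads
\[
(1+\alpha z)\,\overline{(1+\beta z)}\ge0,\qquad\text{where}\quad
\alpha=\frac{(Qy)(k)}{y(k)},\quad \bar\beta=\frac{y^*(Qp)}{y^*(p)} .
\]
If $\alpha\ne\beta$, then $z\mapsto(1+\alpha z)/(1+\beta z)$ is a M\"obius transformation that maps the circle $|1+z|=1$ into $[0,\infty]$. This is impossible, as the image must be a whole circle or a whole line. Hence $\alpha=\beta$, that is,
\[
y^*(Qp)=w(y)\,\overline{(Qy)(k)}\qquad\text{for all } y\in D .
\]
Therefore $Qp\in L$, and the choice $y=u$ shows that $Qp\ne0$. Since $Qp$ is a multiple of $u$, we get $u\in L$.

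\medskip
Now let $H\subset h(Y)$ be a linear subspace with $k\in\supp H$. The set $H\cap D$ is the complement in $H$ of a proper subspace, so it spans $H$. By Steps 2 and 1,
\begin{equation}\label{sandwich}
H\subset L\subset h(Y).
\end{equation}
If $H$ is a Hilbert component, then $H=L$ by maximality. So at most one component has $k$ in its support, which is Theorem~\ref{ran}.

Finally, by the definition of $w$, the nonzero vector $p$ satisfies \eqref{L} with $\varphi(y)=y(k)$. Thus $p\in L$, and $p(k)=\varphi(p)\ne0$ by Step~1. Hence $k\in\supp L$, and \eqref{sandwich} shows that $L$ is a maximal linear subspace of $h(Y)$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~3.2]{R97}}]\label{cor}
The space $Y$ is the closed linear span of its Hilbert components. If none of them is nontrivial, then $Y$ is the closed linear span of a finite or infinite sequence $\{v_j\}$ of disjointly supported vectors, and
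\[
Px=\sum_j v_j^*(x)\,v_j\qquad\text{for all } x\in X,
\]
where $v_j^*\in X^*$ and $\|v_j\|=\|v_j^*\|=v_j^*(v_j)=1$.
\end{corollary}

\begin{proof}
Every $y\in Y$ satisfies $y=Py=\sum_{k\in\supp y}y(k)Pe_k$, and each term lies in a component by Theorem~\ref{main}. This proves the first assertion.

If all components are one-dimensional, choose a unit vector $v_j$ in each. These vectors are disjoint by Theorem~\ref{main}. Hence they form a $1$-unconditional basis of $Y$, whose coefficient functionals $g_j\in Y^*$ have norm one. Take $v_j^*=g_j\circ P$.
\end{proof}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item The statements in \cite{R97} include the hypothesis $X\ne\ell_2$, which is not needed.
\item The proof of Theorem~\ref{main} involves only one coordinate. Its conclusion holds for a given $k\in\supp Y$ as soon as \eqref{sm} holds for that $k$ and for $x\in Y$.
\item The functionals $y^*$ were chosen arbitrarily. No smoothness of the norm, and no continuity of $y\mapsto y^*$, was used.
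\end{enumerate}
\end{remarks}

\section{Nontrivial Hilbert components}\label{nontrivial}

Kalton and Wood \cite{KW} showed that Hilbert components are Euclidean. In our setting the inner product can be read off from \eqref{L}.

\begin{proposition}\label{hilb}
On each Hilbert component of $Y$ the norm is given by an inner product.
\end{proposition}

\begin{proof}
Each component is one of the spaces $L$ from the proof of Theorem~\ref{main}, whose notation we keep. For $u\in L$ the functional $\varphi=\varphi_u$ in \eqref{L} is unique, because $w>0$ and $D$ is dense. It depends conjugate-linearly on $u$, so $\langle u,v\rangle=\varphi_v(u)$ is a sesquilinear form on $L$. By Step~1, $\langle u,u\rangle$ is real and nonzero for $u\ne0$. It is positive for $u\in L\cap D$, by \eqref{L} with $y=u$. For $u\in L\setminus D$, apply this to $u+tp$ and let $t\to0$ to get $\langle u,u\rangle\ge0$. Thus the form is an inner product.

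For $0\ne v\in L$ let $Q_v$ be the hermitian projection found in Step~1. On $L$ it is the orthogonal projection onto $\Span\{v\}$, and $I-2Q_v$ preserves the norm of $Y$. Suppose that $u,u'\in L$ and $\langle u,u\rangle=\langle u',u'\rangle$. Multiplying $u'$ by a scalar of modulus one, we may assume that $\langle u,u'\rangle$ is real. Then either $u=u'$, or the reflection $I-2Q_{u-u'}$ maps $u$ to $u'$. In both cases $\|u\|=\|u'\|$. By homogeneity, $\|u\|$ is a constant multiple of $\langle u,u\rangle^{1/2}$ on $L$.
\end{proof}

\begin{corollary}\label{bands}
Suppose that, with respect to some $1$-unconditional basis $\{b_j\}$ of $Y$, no band of $Y$ is isometric to $\ell_2^2$. Then $Y$ is the closed linear span of disjointly supported vectors of $X$.
\end{corollary}

\begin{proof}
Each $b_j$ is hermitian in $Y$, so it lies in a component. By Proposition~\ref{hilb} and the hypothesis, a component $H$ contains at most one of the $b_j$. By Theorem~\ref{main}, all the other $b_j$ vanish on $\supp H$. Expanding the elements of $H$ in the basis $\{b_j\}$ and restricting to $\supp H$, we see that $\dim H\le1$. Now apply Corollary~\ref{cor}.
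\end{proof}

We close by noting that $Pe_k$ need not be hermitian when $k\notin\supp Y$. Let $X=\ell_1^3$ and
\[
Px=\bigl(x(1)+\tfrac12x(3),\ x(2)+\tfrac12x(3),\ 0\bigr).
\]
If $Pe_3=\frac12(e_1+e_2)$ were hermitian in $Y=\ell_1^2$, then by Theorem~\ref{main} its component would contain both $e_1$ and $e_2$, contrary to Proposition~\ref{hilb}. So statement (a) of the Introduction, which we quoted from \cite[Proposition~2.3]{R97}, should be read for $k\in\supp Y$. These are the only indices needed there.

\end{document}
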